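\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\items}{\mathcal{M}}
\newcommand{\MMS}{\mathit{MMS}}
\newcommand{\PS}{\mathit{PS}}

\begin{document}

\title{A short proof of the $\frac{11}{12}$ and $\frac{19}{18}$ maximin share guarantees\\ for three agents}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Feige and Norkin proved that indivisible goods can be divided among three agents with additive valuations so that an agent named in advance gets her \emph{proportional share}, and each of the other two gets $\frac{11}{12}$ of her \emph{maximin share}. For chores they proved the same statement with the ratio $\frac{19}{18}$. Their proofs rely on a solver for mixed integer programs. We give an elementary proof of both theorems that needs no computer. In a smallest counterexample the order of the items is largely forced, and the valuation of a single agent then yields a contradiction. We also give short verifications that neither ratio can be improved.
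\end{abstract}

\section{Introduction}

Three agents with additive valuations wish to divide a set of indivisible items, without using money. The items are either all \emph{goods} (of non-negative value) or all \emph{chores} (of non-positive value).

An agent might ask for her \emph{proportional share} (PS), a third of her value for all the items. A single good already shows that three such requests can be incompatible. A more modest request is the \emph{maximin share} (MMS), the value that she can secure by forming three bundles and receiving the worst of them. Even three requests of this kind can be incompatible~\cite{KPW18}, so one looks for allocations that meet them approximately.

Feige and Norkin~\cite{FN22} showed that any one agent can be given her full PS while the other two get their MMS up to a factor of $\frac{11}{12}$ for goods, or $\frac{19}{18}$ for chores, and that these factors are optimal. They encode a potential counterexample as a mixed integer/linear program (MILP), which for goods has 384 binary variables, and obtain the bound from a solver.

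We prove both theorems by hand, including the guarantee for the prespecified agent and the algorithmic conclusion. There are three steps. First, a smallest counterexample can be taken to be a three by three matrix of items that all agents rank alike, whose rows and columns are the MMS partitions of two of the agents. Second, no row can dominate a column or be dominated by one, and this forces four increasing chains of five items each. Third, consecutive items of a chain must differ substantially in value, which leads to a pair of items from which a good allocation can be built. Goods and chores are treated together until the last few inequalities, and these involve only one of the three valuations.

We also simplify the negative examples of~\cite{FN22}. The new example for goods answers a question left open there, concerning allocations in which two prespecified agents receive their full shares.

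\subsection{Related Work}

The maximin share is due to Budish~\cite{B11}. For three agents and goods, Amanatidis, Markakis, Nikzad and Saberi~\cite{AMNS17} proved a ratio of $\frac78$, and Gourv\`es and Monnot~\cite{GM19} proved $\frac89$. Both proofs are by hand. Feige, Sapir and Tauber~\cite{FST21} showed that one cannot do better than $\frac{39}{40}$ for goods or $\frac{44}{43}$ for chores.

When no agent is promised her PS, the ratios of~\cite{FN22} have recently been improved. Zhao~\cite{Z26} reports $\frac{24}{25}$ for goods, with a Lean proof of roughly 21,500 lines. Li, Zhang and He~\cite{LZH26} obtain the optimal ratios $\frac{39}{40}$ and $\frac{44}{43}$ through a computer assisted enumeration. Neither result gives a prespecified agent her PS. We are not aware of an earlier computer-free proof of the ratios $\frac{11}{12}$ and $\frac{19}{18}$, with or without that requirement.

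Several of our tools are known, and we reprove them where they are needed. Intersecting two MMS partitions, and setting one bundle aside before running cut and choose, come from~\cite{AMNS17,FN22}. The reduction to a common ranking is due to Bouveret and Lema\^{\i}tre~\cite{BL16}. Exchanges between dominated bundles in commonly ranked instances are used in~\cite{FST21,H23}, and our Lemma~\ref{lem:chains} is in the spirit of the structural analysis of nine-item instances in~\cite{FST21}. The normalization in Section~\ref{sec:reduction} and the forbidden interval of Lemma~\ref{lem:gaps}(a) appear in~\cite[Lemmas 1 and 2]{LZH26}, and the interval is implicit in the MILPs of~\cite{FN22}. Our contribution is to combine the chains with this interval, which makes a search unnecessary.

\subsection{Definitions, Notation and Preliminaries}

Let $\items$ be a set of $m$ items. As in~\cite{FN22}, the agents are called $R$, $C$ and $U$, where $U$ is the prespecified agent. Each agent $X$ has an additive valuation $v^X$. Chores have non-positive values, so a higher value is always better, and the \emph{cost} of a set of chores is the negative of its value. An allocation is a partition $(A_R,A_C,A_U)$ of $\items$. Bundles may be empty.

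\begin{definition}
The proportional share and the maximin share of agent $X$ are
\[
\PS^X=\tfrac13\,v^X(\items),\qquad \MMS^X=\max_{(B_1,B_2,B_3)}\ \min_j\, v^X(B_j),
\]
where the maximum ranges over the partitions of $\items$ into three bundles. A partition attaining it is an MMS partition of $X$.
\end{definition}

\begin{definition}
An allocation is $\rho$-$P^+MM$ if $v^U(A_U)\ge \PS^U$ and $v^X(A_X)\ge\rho\cdot \MMS^X$ for $X\in\{R,C\}$. It is $\rho$-$PMM$ if this holds with the first condition replaced by $v^U(A_U)\ge\rho\cdot\PS^U$.
\end{definition}

We take $\rho\le1$ for goods and $\rho\ge1$ for chores. For chores, \cite{FN22} states the same conditions in terms of costs and writes $P^+mm$ and $Pmm$.

\section{The Allocation Algorithm}
\label{sec:algorithm}

This section describes the algorithm and states the results. The proofs are in Section~\ref{sec:analysis}.

\subsection{Ambitious coarse atomic exhaustive search}

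Fix an MMS partition of $R$, whose bundles we call \emph{rows}, and one of $C$, whose bundles we call \emph{columns}. The nine intersections of a row with a column are the \emph{atomic bundles}, and an allocation is \emph{atomic} if it splits none of them. The algorithm of~\cite{FN22} lists the $3^9$ atomic allocations. Among those that give $U$ her PS, it returns one with the best ratio $\rho$ for $R$ and $C$. Given the two partitions, this takes $O(m)$ arithmetic operations. Its analysis therefore amounts to an existence statement.

\begin{theorem}[\cite{FN22}]
\label{thm:goods}
For goods, whichever MMS partitions of $R$ and $C$ are fixed, there is an atomic $\frac{11}{12}$-$P^+MM$ allocation. Given these partitions, the algorithm finds one in polynomial time.
\end{theorem}

Since $\PS^U\ge\MMS^U$, every agent gets at least $\frac{11}{12}$ of her MMS. The next proposition strengthens the negative example of~\cite{FN22}, in which all three fractions are $\frac{11}{12}$.

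\begin{proposition}
\label{pro:goods}
There is an instance with goods in which every allocation gives $R$ at most $\frac{11}{12}\MMS^R$, or gives $C$ at most $\frac{9}{10}\MMS^C$, or gives $U$ at most $\frac9{10}\PS^U$, and these shares are positive.
\end{proposition}

Thus $\frac{11}{12}$ is optimal even for $\rho$-$PMM$ allocations. There is a second consequence. Feige and Norkin also show that, with all roles fixed in advance, one agent can get her PS, another her MMS, and the last $\frac9{10}$ of her MMS. (We neither use nor reprove that result.) They ask for the best ratio in this setting, and Proposition~\ref{pro:goods} shows that their $\frac9{10}$ cannot be improved.

\subsection{Chores}

The same algorithm applies to chores.

\begin{theorem}[\cite{FN22}]
\label{thm:chores}
For chores, whichever MMS partitions of $R$ and $C$ are fixed, there is an atomic $\frac{19}{18}$-$P^+MM$ allocation. Given these partitions, the algorithm finds one in polynomial time.
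\end{theorem}

\begin{proposition}[\cite{FN22}]
\label{pro:chores}
There is an instance with chores that has no $\rho$-$PMM$ allocation with $\rho<\frac{19}{18}$.
\end{proposition}

\section{Analysis of the allocation algorithm}
\label{sec:analysis}

Whenever nine items are arranged in rows and columns, we name them as follows, and denote the columns by $K_1,K_2,K_3$ from left to right:
\begin{equation}
\label{eq:matrix}
\begin{pmatrix}
a & d_2 & d_3\\
e & b_2 & b_3\\
c_1 & c_2 & c_3
\end{pmatrix}.
\end{equation}
Section~\ref{sec:examples} gives the negative examples. The proof of Theorems~\ref{thm:goods} and~\ref{thm:chores} does not depend on them, and occupies Sections~\ref{sec:reduction}--\ref{sec:chores}.

\subsection{Negative examples}
\label{sec:examples}

In both examples the valuation of $R$ is taken from~\cite{FN22}, and the other two are modifications of the ones given there.

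\begin{proof}[Proof of Proposition~\ref{pro:goods}]
Let the values for $R$, $C$ and $U$ be, respectively,
\[
\begin{pmatrix}0&6&6\\10&1&1\\4&4&4\end{pmatrix},\qquad
\begin{pmatrix}0&6&6\\7&1&1\\3&3&3\end{pmatrix},\qquad
\begin{pmatrix}0&2&2\\3&0&0\\1&1&1\end{pmatrix}.
\]
The three shares are $12$, $10$ and $\frac{10}3$. Suppose that the agents get at least $12$, $10$ and $4$. Call the value of a bundle to $U$ its weight. A bundle of weight at most $2$ satisfies neither $R$ nor $C$, and the total weight is $10$, so each of them gets weight exactly $3$. Apart from $a,b_2,b_3$, such a bundle is $\{e\}$, $\{d_i,c_j\}$ or $\{c_1,c_2,c_3\}$. These are worth $10,10,12$ to $R$ and $7,9,9$ to $C$. Hence $R$ needs both $b$'s or all three $c$'s, whereas $C$ needs a $b$ and a $c$. This is impossible.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:chores}]
Let the costs for $R$, $C$ and $U$ be, respectively,
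\[
\begin{pmatrix}0&9&9\\12&3&3\\4&7&7\end{pmatrix},\qquad
\begin{pmatrix}0&8&8\\13&3&3\\5&7&7\end{pmatrix},\qquad
\begin{pmatrix}0&2&2\\3&1&1\\1&2&2\end{pmatrix}.
\]
The three shares, as costs, are $18$, $18$ and $\frac{14}3$. A ratio below $\frac{19}{18}$ requires costs of at most $18$, $18$ and $4$. Ignore $a$. Call the cost to $U$ the weight, and for each of $R$ and $C$ call her cost minus three times the weight the excess. The $b$'s have excess $0$ and all other chores have positive excess, so neither $R$ nor $C$ can take weight $6$ or more. The total weight is $14$, so each takes weight exactly $5$, with excess at most $3$.

If $R$ takes one of $e,d_2,d_3$, each of excess $3$, then she needs both $b$'s. If she takes none of them, she needs both $b$'s or both of $c_2,c_3$ to reach weight $5$. Agent $C$ cannot take $e$, and takes at most one of $c_1,d_2,d_3$, so she needs one of $c_2,c_3$. She also needs a $b$, since otherwise her bundle is $\{c_1,c_2,c_3\}$, of cost $19$. These needs are incompatible.
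\end{proof}

\subsection{Reduction to nine commonly ranked items}
\label{sec:reduction}

Put $\mu=12$ for goods and $\mu=-18$ for chores, so that the desired ratio is $\frac{\mu-1}{\mu}$ in both cases. Call an instance \emph{normal} if each of $R$ and $C$ has a partition into three bundles (the rows and the columns) that are each worth exactly $\mu$ to her. Both theorems follow from the next statement.

\begin{proposition}
\label{pro:normal}
Every normal instance has an allocation that gives $U$ at least $\PS^U$ and gives each of $R$ and $C$ at least $\mu-1$.
\end{proposition}

\begin{proof}[Proof of Theorems~\ref{thm:goods} and~\ref{thm:chores} from Proposition~\ref{pro:normal}]
Regard the nine atomic bundles, including the empty ones, as single items. Let $X\in\{R,C\}$ have valuation $v$ and MMS partition $(B_1,B_2,B_3)$. Define $v'$ by scaling $v$ within each $B_j$ so that $v'(B_j)=\mu$. If $v(B_j)=0$, give each of its three items the value $\mu/3$ instead. The new instance is normal, and every bundle $S$ satisfies
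\[
v(S)=\sum_j \frac{v'(S\cap B_j)}{\mu}\,v(B_j)\ \ge\ \frac{\MMS^X}{\mu}\,v'(S).
\]
As $\MMS^X/\mu\ge0$, the bound $v'(S)\ge\mu-1$ implies $v(S)\ge\frac{\mu-1}{\mu}\MMS^X$.
\end{proof}

Suppose that Proposition~\ref{pro:normal} is false, and take a counterexample with the fewest items.

Following~\cite{BL16}, permute the values of each agent so that item $t$ carries her $t$-th highest value, for $t=1,\dots,m$. The sorted instance is normal, and it is still a counterexample. Indeed, given an allocation of it, let the owners of items $1,\dots,m$, in this order, each pick a best remaining item of the original instance. The $t$-th pick is worth at least the picker's $t$-th highest value, so nobody is worse off.

In the sorted instance a row and a column share at most one item, since merging two shared items would give a smaller counterexample. Put an item worth $0$ to everyone in each empty intersection. We now have a counterexample whose items form a three by three matrix, together with a linear order $\prec$ on the items along which both $|v^R|$ and $|v^C|$ are non-decreasing. We fix it for the rest of the paper. Its properties are preserved if we interchange $R$ and $C$ and transpose the matrix.

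\subsection{The structure of a counterexample}

The only allocations that we shall construct are those in the following lemma. After it, $U$ plays no further part.

\begin{lemma}
\label{lem:cut}
The complement of a column cannot be split into two bundles that are each worth at least $\mu-1$ to $R$. The same holds for rows and $C$.
\end{lemma}

\begin{proof}
Suppose that $S,T$ is such a split of the complement of a column $K$. If $v^U(K)\ge\PS^U$, give $K$ to $U$ and let $C$ choose between $S$ and $T$, which together are worth $2\mu$ to her. Otherwise, give $K$ to $C$ and let $U$ choose between $S$ and $T$, which together are worth more than $2\PS^U$ to her. In both cases $R$ takes the remaining bundle, and all three agents are satisfied, a contradiction.
\end{proof}

\begin{lemma}
\label{lem:chains}
After permuting rows and columns, and possibly interchanging $R$ and $C$, the items of~\eqref{eq:matrix} satisfy
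\begin{equation}
\label{eq:chains}
a\prec b_i\prec c_j\prec d_i\prec e\qquad\text{for all } i\in\{2,3\} \text{ and } j\in\{1,2,3\}\setminus\{i\}.
\end{equation}
\end{lemma}

\begin{proof}
Consider a row $\{z,x,x'\}$ and a column $\{z,y,y'\}$, with $x\prec x'$ and $y\prec y'$. We claim that the two pairs are \emph{nested}: the first and the last of $x,x',y,y'$ belong to the same pair. If not, then either $x\prec y$ and $x'\prec y'$, or $y\prec x$ and $y'\prec x'$. So one of the pairs is, item by item, at least as valuable as the other to both $R$ and $C$. By symmetry, let it be $x,x'$. The items $y$ and $y'$ lie in the two other rows, one in each. Replacing them there by $x$ and $x'$ splits the complement of the column into two bundles worth at least $\mu$ to $R$, contrary to Lemma~\ref{lem:cut}. This proves the claim.

Let $a$ be the first of all nine items and $e$ the last. They share a row or a column, as otherwise the row of $a$ and the column of $e$ would violate the claim. By symmetry they share a column, and we place them as in~\eqref{eq:matrix}. Now let $\{i,j\}=\{2,3\}$ and apply the claim four times. Each time, the pair containing $a$ or $e$ must be the outer one.
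\[
\begin{array}{c|c|c|c}
\text{row and column} & \text{outer pair} & \text{inner pair} & \text{conclusion}\\ \hline
\text{row 2},\ K_1 & a,\ c_1 & b_2,\ b_3 & b_i\prec c_1\\
\text{row 1},\ K_1 & c_1,\ e & d_2,\ d_3 & c_1\prec d_i\\
\text{row 2},\ K_j & b_i,\ e & c_j,\ d_j & b_i\prec c_j\\
\text{row 1},\ K_j & a,\ d_i & b_j,\ c_j & c_j\prec d_i
\end{array}
\]
Together with the choice of $a$ and $e$, these relations give~\eqref{eq:chains}.
\end{proof}

From now on only $v^R$ matters. The \emph{size} of an item or bundle is its absolute value under $v^R$, and in formulas the name of an item stands for its size. Call a column \emph{bad} if it is worth less than $\mu-1$ to $R$. By Lemma~\ref{lem:cut}, \emph{at least two columns are bad}.

\begin{lemma}
\label{lem:gaps}
\leavevmode
\begin{enumerate}
\item[(a)] If a bundle is disjoint from some bad column, its value to $R$ lies outside $[\mu-1,\mu+2]$.
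\item[(b)] Every step of a chain~\eqref{eq:chains} increases the size by more than $1$. The increase is more than $2$ if the less valuable of the two items (the smaller good, or the larger chore) lies in a bad column.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Suppose that $S$ is disjoint from a bad column $K$ and has value in $[\mu-1,\mu+2]$. The items outside $K\cup S$ are worth more than $3\mu-(\mu-1)-(\mu+2)=\mu-1$, contrary to Lemma~\ref{lem:cut}.

(b) Let $x$ and $y$ be the two items of the step, named so that $\delta=v^R(x)-v^R(y)\ge0$. They lie in different rows and different columns. If the column of $y$ is bad, take the row of $y$ and replace $y$ by $x$. The resulting bundle avoids that column and has value $\mu+\delta$, so $\delta>2$ by~(a). Otherwise the column of $x$ is bad. Take the row of $x$ and replace $x$ by $y$. This bundle avoids the column of $x$ and has value $\mu-\delta$, so $\delta>1$.
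\end{proof}

To finish, we use part~(b) to find a pair of items that violates part~(a).

\subsection{Analysis for goods}
\label{sec:goods}

Here rows have size $12$, bad columns have size less than $11$, and the sizes forbidden by Lemma~\ref{lem:gaps}(a) are those in $[11,14]$.

Suppose that $K_1$ is bad, and let $K_i$ be another bad column. All steps of the chain $a,b_i,c_1,d_i,e$ exceed $2$. Hence $c_1+e>4+8$, which is too large for $K_1$ to be bad.

So $K_2$ and $K_3$ are bad, and every chain~\eqref{eq:chains} gives
\[
b_i>a+1,\qquad c_j>b_i+2>a+3,\qquad e>d_i+2 .
\]
The second row now gives $e<10$. The first row has some $d_i\ge 6-\frac a2$, so $e>8-\frac a2$. The third row has some $c_j\le4$. For this $j$,
\[
11<e+c_j<14 .
\]
The pair $\{e,c_j\}$ avoids $K_2$ or $K_3$, contradicting Lemma~\ref{lem:gaps}(a). This proves Proposition~\ref{pro:normal} for goods, and with it Theorem~\ref{thm:goods}.\qed

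\subsection{Analysis for chores}
\label{sec:chores}

Here rows have size $18$, bad columns have size more than $19$, and the forbidden sizes are those in $[16,19]$.

Suppose that $K_1$ is bad. By symmetry we may assume that $K_2$ is bad too. The pair $\{d_2,d_3\}$ avoids $K_1$ and has size $18-a$, so $a>2$. The chain $a,b_2,c_1,d_2,e$ then gives $b_2>4$, $c_1>6$ and $e>10$. Moreover, $b_3>a+1>3$, $c_2>b_3+2>5$ and $c_3>b_2+1>5$. Hence
\[
16<e+c_1=36-(b_2+b_3+c_2+c_3)<19,
\]
which is impossible because $\{e,c_1\}$ avoids $K_2$.

So $K_2$ and $K_3$ are bad, and for $\{i,j\}=\{2,3\}$ we have
\[
c_j>b_i+2,\qquad d_i>c_j+2,\qquad e>d_i+1,\qquad b_i+c_i+d_i>19 .
\]
Every pair containing $e$ avoids $K_2$ or $K_3$, so it suffices to find such a pair of forbidden size. Recall that $e+b_2+b_3=18$ and $d_2+d_3\le18$.
\begin{enumerate}
\item If $e<10$, then some $b_i>4$. Hence $8<d_i<e-1<9$, and so $17<e+d_i<19$.
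\item If $10\le e<11$, then some $b_i\le4$. Hence $e+c_i>1+d_i+c_i>16$. Also $c_i<d_j-2<e-3<8$, and so $e+c_i<19$.
\item If $e\ge11$, note that $c_i+d_i<d_j+d_i-2\le16$, and thus $b_i>3$, for both values of $i$. Hence $e<12$ and $c_2,c_3>5$. Choose $j$ with $d_j\le9$. Then $c_i<7$, and so $16<e+c_i<19$.
\end{enumerate}
Each case contradicts Lemma~\ref{lem:gaps}(a). This proves Proposition~\ref{pro:normal} for chores, and with it Theorem~\ref{thm:chores}.\qed

\end{document}
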